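\documentclass[11pt]{article}

\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{A Direct Proof that the Brjuno Condition is Sharp\\ for Hyperbolic Bishop Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a point of the unit circle that is not a root of unity and fails the Brjuno condition. Chen recently proved that some real-analytic surface in $\C^2$ with Moser--Webster invariant $\mu$ is equivalent to its Bishop quadric formally but not holomorphically. We give a short proof that works directly with a polynomial parametrization of the surface. It uses neither Moser--Webster involutions nor potential theory, and it quotes only Yoccoz's theorem on the quadratic polynomial.
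\end{abstract}

\section{Introduction}

For $\gamma>1/2$, the hyperbolic Bishop quadric \cite{Bis65} is the real surface
$$
Q_\gamma:\quad z_2=z_1\overline z_1+\gamma(z_1^2+\overline z_1^{\,2})
$$
in $\C^2$. Moser and Webster \cite{MW83} encoded each real-analytic higher-order perturbation of $Q_\gamma$ by two holomorphic involutions and an antiholomorphic one. The product of the holomorphic involutions has eigenvalues $\mu^{\pm1}$ on the unit circle, where $\mu+\mu^{-1}=\gamma^{-2}-2$. The number $\mu$, defined up to inversion, is called the Moser--Webster invariant. It depends only on the quadratic part of the surface.

Whether a surface formally equivalent to $Q_\gamma$ must be holomorphically equivalent to it depends on the arithmetic of $\mu$. Gong \cite{Gon94} showed that the answer is yes for Diophantine $\mu$, and Gong and Stolovitch \cite{GS16} extended this to Brjuno $\mu$. In the other direction, Gong \cite{Gon04} found a counterexample for a specially chosen $\mu$. Gong and Stolovitch \cite[Conjecture~11.3]{GS26} predicted a counterexample for each non-Brjuno $\mu$ that is not a root of unity, and Chen \cite[Theorem~1.1]{Che26} confirmed this.

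We reprove Chen's theorem in the following form.

\begin{theorem}\label{thm:main}
Suppose that $\mu$ lies on the unit circle, is not a root of unity, and fails the Brjuno condition. Let $\lambda$ be the square root of $\mu$ with positive real part, and put $\gamma=(\lambda+\overline\lambda)^{-1}=(2+\mu+\mu^{-1})^{-1/2}$. For $a\in\C$, let $M_a\subset\C^2$ be the germ at the origin parametrized by
\begin{equation}\label{eq:surface}
\varphi_a(x,y)=\bigl((1+ax)(x+\lambda y),\ (1+ax)^2xy\bigr),\qquad x,y\in\R.
\end{equation}
Each $M_a$ is a real-analytic surface with Moser--Webster invariant $\mu$ and is formally equivalent to $Q_\gamma$. For almost every $a$ on the unit circle, every holomorphic function germ that is real on $M_a$ is constant, and $M_a$ is not holomorphically equivalent to $Q_\gamma$.
\end{theorem}

The examples themselves come from earlier work. The surfaces $M_a$ realize Gong's involutions \cite{Gon04} for the auxiliary function $u(x)=1+ax$. Chen had the idea of taking $u$ of degree one and reaching the quadratic polynomial at a complex value of the parameter. That divergence spreads from one parameter to most others, when the coefficients are polynomials of linearly growing degree, is a principle of Ilyashenko \cite{Ily79} and P\'erez-Marco \cite{PM01}.

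What changes here is the proof. Besides Yoccoz's theorem, Chen's argument uses the Moser--Webster correspondence and realization theorem, the Moser--Webster formal normal form, Gong's formal linearization theorem for maps with a meromorphic eigenfunction, and the theory of polar sets with the Bernstein--Walsh inequality. We keep Yoccoz's theorem and replace everything else by three elementary steps.

First, a formal equivalence can be taken to be a weighted dilation by a variable factor. It is then found from the single scalar equation $S=R+axR^2$. Second, a nonconstant holomorphic function that is real on $M_a$ yields, on extracting a root, a conformal map straightening the two curves in which $M_a$ meets the first coordinate axis. Thus we only need to know that $Q_\gamma$ lies in a real hyperplane. Third, such a straightening is governed by a quadratic recursion, and Fatou's lemma shows that the resulting series diverges for almost every $a$.

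The problem of straightening a curvilinear angle goes back to Kasner and Pfeiffer; see \cite{Pfe17,Nak98}. Complex curves that meet a hyperbolic surface in two real curves were studied by Klingenberg \cite{Kli85}. Like Chen, we do not single out a value of $a$. Chen also shows that the exceptional parameters form a polar set, a refinement that the theorem does not require and that we do not reprove.

Section~\ref{sec:prelim} states Yoccoz's theorem and identifies $M_0$ with $Q_\gamma$. Section~\ref{sec:one} treats the curvilinear angle. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and deduces Chen's statements about Levi-flat hypersurfaces and products.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\mu$, $\lambda$ and $\gamma$ are as in Theorem~\ref{thm:main}. Since $\mu$ is not a root of unity,
\begin{equation}\label{eq:nonreal}
\lambda^d\notin\R\qquad\text{for every integer }d\ne0.
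\end{equation}
All maps and sets are germs at the origin. A power series is called \emph{real} if its coefficients are real. For a convergent series, this means that it takes real values at real points.

\subsection{Yoccoz's theorem}

Write $\mu=e^{2\pi i\alpha}$, and let $q_n$ be the denominators of the convergents of $\alpha$. Failure of the Brjuno condition means that $\sum_n q_n^{-1}\log q_{n+1}=\infty$.

\begin{theorem}[Yoccoz \cite{Yoc95}]\label{thm:yoccoz}
For such $\mu$, the polynomial $\mu z+z^2$ is not holomorphically conjugate to $\mu z$ near the origin.
\end{theorem}

The polynomials $\mu z+z^2$ and $\mu(z+z^2)$ are linearly conjugate. Hence no convergent series $h(z)=z+O(z^2)$ satisfies
\begin{equation}\label{eq:quadratic}
h(\mu z)=\mu\bigl(h(z)+h(z)^2\bigr).
\end{equation}

\subsection{The surfaces}\label{sec:surfaces}

Let $(z,w)$ be the coordinates on the target of \eqref{eq:surface}. Since $\lambda\notin\R$, the first component of $\varphi_a$ is a local real-analytic diffeomorphism from $\R^2$ to $\C$. So $M_a$ is a real-analytic graph $w=E_a(z,\overline z)$, and $E_a=E_0+O(|z|^3)$.

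Choose $\nu$ with $\nu^2=\lambda$, and put $z_1=i\overline\nu(x+\lambda y)=i(\overline\nu x+\nu y)$. Then
$$
z_1\overline z_1=x^2+y^2+\gamma^{-1}xy,\qquad
z_1^2+\overline z_1^{\,2}=-\gamma^{-1}(x^2+y^2)-4xy,
$$
so $z_1\overline z_1+\gamma(z_1^2+\overline z_1^{\,2})=(\gamma^{-1}-4\gamma)xy$. As $\gamma>1/2$, the linear map $(z,w)\mapsto(i\overline\nu z,(\gamma^{-1}-4\gamma)w)$ is invertible. It sends $M_0$ onto $Q_\gamma$, and it sends $M_a$ to a higher-order perturbation of $Q_\gamma$. Thus every $M_a$ has Bishop invariant $\gamma$ and Moser--Webster invariant $\mu$.

\section{The one-dimensional obstruction}\label{sec:one}

The axis $w=0$ meets $M_a$ in the curve $\{x+ax^2:x\in\R\}$ and the line $\lambda\R$. We show that, for almost every $a$, no conformal map tangent to the identity takes this pair to the lines $\R$ and $\lambda\R$. We begin with an elementary form of the Ilyashenko--P\'erez-Marco principle.

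\begin{lemma}\label{lem:fatou}
Let $P_n$ be polynomials with $\deg P_n\le n$ and $\limsup|P_n(0)|^{1/n}=\infty$. Then $\limsup|P_n(s)|^{1/n}=\infty$ for almost every $s$ on the unit circle.
\end{lemma}

\begin{proof}
Discard the indices with $P_n(0)=0$. Write $P_n(s)=P_n(0)\prod_{j=1}^n(1-c_js)$, where some $c_j$ may be zero. The inequality of arithmetic and geometric means gives
$$
|P_n(s)|^{-1/(2n)}\le|P_n(0)|^{-1/(2n)}\cdot\frac1n\sum_{j=1}^n|1-c_js|^{-1/2}.
$$
If $c=|c|e^{i\beta}$, then $|1-ce^{i\theta}|=\bigl|e^{-i(\theta+\beta)}-|c|\bigr|\ge|\sin(\theta+\beta)|$. Therefore
$$
\int_0^{2\pi}|P_n(e^{i\theta})|^{-1/(2n)}\,d\theta\le C\,|P_n(0)|^{-1/(2n)},
\qquad C=\int_0^{2\pi}|\sin\theta|^{-1/2}\,d\theta<\infty.
$$
The right side has lower limit $0$. By Fatou's lemma, $\liminf|P_n(e^{i\theta})|^{-1/(2n)}=0$ for almost every $\theta$.
\end{proof}

\begin{proposition}\label{prop:angle}
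For almost every $a$ on the unit circle, there is no convergent series $H(z)=z+O(z^2)$ such that
\begin{equation}\label{eq:straighten}
H(x+ax^2)\quad\text{and}\quad\lambda^{-1}H(\lambda y)\quad\text{are both real series.}
\end{equation}
\end{proposition}

\begin{proof}
Define polynomials by $P_1=1$ and
\begin{equation}\label{eq:recursion}
(\mu^{n-1}-1)P_n(s)=(1-\mu^{n-1}s)\sum_{j=1}^{n-1}P_j(s)P_{n-j}(s),\qquad n\ge2.
\end{equation}
By induction, $\deg P_n\le n-1$. At $s=0$, the recursion says that $h(z)=\sum P_n(0)z^n$ solves \eqref{eq:quadratic}, so $\limsup|P_n(0)|^{1/n}=\infty$ by Theorem~\ref{thm:yoccoz}. Lemma~\ref{lem:fatou} now gives $\limsup|P_n(a^2)|^{1/n}=\infty$ for almost every $a$ on the unit circle.

Fix such an $a$, and suppose that $H$ exists. The compositional inverse $r(x)=\sum r_nx^n$ of $x\mapsto H(x+ax^2)$ is real and convergent, with $r_1=1$, and $H^{-1}=r+ar^2$. The series $\lambda^{-1}H^{-1}(\lambda y)$ is also real, being the inverse of $\lambda^{-1}H(\lambda y)$. Its $n$th coefficient is $\lambda^{n-1}\bigl(r_n+a\sum_{j=1}^{n-1}r_jr_{n-j}\bigr)$. Equating this number with its conjugate, we get
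$$
(\mu^{n-1}-1)r_n=(\overline a-\mu^{n-1}a)\sum_{j=1}^{n-1}r_jr_{n-j}.
$$
Multiply by $a^{n-1}$ and use $\overline a=1/a$. This shows that the numbers $a^{n-1}r_n$ satisfy \eqref{eq:recursion} with $s=a^2$. Hence $|r_n|=|P_n(a^2)|$, which contradicts the convergence of $r$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Two lemmas remain. The first provides the formal equivalence, and the second connects the surface with Proposition~\ref{prop:angle}.

\begin{lemma}\label{lem:formal}
For every $a\in\C$, the surface $M_a$ is formally equivalent to $M_0$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\C[x+\lambda y,\,xy]$, the algebra of symmetric polynomials in $x$ and $\lambda y$. We claim that
\begin{equation}\label{eq:split}
\mathcal A+\R[x,y]=\C[x,y].
\end{equation}
The left side is a real vector space that contains $\C$ and is stable under multiplication by $xy$. For $d\ge1$ it contains $x^d$, $y^d$,
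$$
\lambda^dy^d=(x^d+\lambda^dy^d)-x^d,\qquad\text{and}\qquad
\lambda^{-d}x^d=\lambda^{-d}(x^d+\lambda^dy^d)-y^d.
$$
By \eqref{eq:nonreal}, it contains all complex multiples of $x^d$ and $y^d$. This proves \eqref{eq:split}.

Put $S_0=R_0=1$. Both summands in \eqref{eq:split} are graded, so for $n=1,2,\dots$ we can successively choose $S_n\in\mathcal A$ and $R_n\in\R[x,y]$, homogeneous of degree $n$, with
$$
S_n-R_n=ax\sum_{j=0}^{n-1}R_jR_{n-1-j}.
$$
The formal series $S=\sum S_n$ and $R=\sum R_n$ then satisfy $S=R(1+axR)$. Moreover, $S=U(x+\lambda y,xy)$ for some $U\in\C[[z,w]]$ with $U(0)=1$. The formal map $\Phi(z,w)=(zU,wU^2)$ is tangent to the identity, and
$$
\Phi(\varphi_0(x,y))=\bigl(S\cdot(x+\lambda y),\ S^2xy\bigr)=\varphi_a(xR,yR).
$$
Since $(x,y)\mapsto(xR,yR)$ is an invertible real formal change of parameters, $\Phi$ maps $M_0$ formally onto $M_a$.
\end{proof}

\begin{lemma}\label{lem:flat}
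If a nonconstant holomorphic germ $g(z,w)$ is real on $M_a$, then some convergent series $H(z)=z+O(z^2)$ satisfies \eqref{eq:straighten}.
\end{lemma}

\begin{proof}
Subtracting the real number $g(0)$, we may assume that $g(0)=0$. Write $g=w^kG(z,w)$, where $k\ge0$ and $G(z,0)=cz^m+O(z^{m+1})$ with $c\ne0$. The series
$$
g\circ\varphi_a=(xy)^k(1+ax)^{2k}\,(G\circ\varphi_a)
$$
is real. Divide it by $(xy)^k$, and then set $y=0$ or $x=0$. We find that
\begin{equation}\label{eq:two}
(1+ax)^{2k}G(x+ax^2,0)\qquad\text{and}\qquad G(\lambda y,0)
\end{equation}
are real series. Their lowest coefficients are $c$ and $c\lambda^m$, so $c$ is real and $m=0$ by \eqref{eq:nonreal}. As $g(0)=0$, it follows that $k\ge1$.

Dividing $g$ by $c$, we may assume that $G(0)=1$. Set
$$
H(z)=z\,G(z,0)^{1/(2k)},
$$
where all roots are taken with constant term $1$. Then $H(x+ax^2)/x$ and $\lambda^{-1}H(\lambda y)/y$ are the $2k$th roots of the two real series in \eqref{eq:two}. Hence they are real.
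\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:surfaces} and Lemma~\ref{lem:formal}, each $M_a$ is a real-analytic surface with Moser--Webster invariant $\mu$ that is formally equivalent to $Q_\gamma$. Take $a$ in the set of full measure given by Proposition~\ref{prop:angle}. By Lemma~\ref{lem:flat}, a holomorphic germ that is real on $M_a$ must be constant. The coordinate $z_2$ is real on $Q_\gamma$, so the second component of a biholomorphism from $M_a$ to $Q_\gamma$ would be a nonconstant germ of this kind. No such biholomorphism exists.
\end{proof}

The two further results of \cite[Section~4]{Che26} now follow quickly. There, the first one is derived from \cite[Theorem~1.2]{Gon04}. Fix $a$ as in the preceding proof.

\begin{proposition}\label{prop:levi}
No smooth real-analytic Levi-flat hypersurface contains $M_a$.
\end{proposition}

\begin{proof}
By a theorem of Cartan \cite{Car32}, such a hypersurface is locally of the form $\{\operatorname{Im}g=0\}$ with $g$ holomorphic and $dg\ne0$. This $g$ would be nonconstant and real on $M_a$.
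\end{proof}

\begin{corollary}\label{cor:product}
For each $\gamma'>1/2$, the submanifolds $M_a\times Q_{\gamma'}$ and $Q_\gamma\times Q_{\gamma'}$ of $\C^4$ are formally equivalent but not holomorphically equivalent.
\end{corollary}

\begin{proof}
Formal equivalence is inherited from the first factor. Use coordinates $(z,w,z',w')$, so that both submanifolds have tangent space $T=\{w=w'=0\}$ at the origin. Suppose that a biholomorphism $F$ maps the first onto the second. Then $DF(0)T=T$. The functions $w\circ F$ and $w'\circ F$ are real on $M_a\times\{0\}$, so they vanish on $\C^2\times\{0\}$ by Theorem~\ref{thm:main}. Thus $DF(0)$ also sends $\partial/\partial w$ into $T$, which contradicts its injectivity.
\end{proof}

\end{document}
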